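\documentclass{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\uPic}{\underline{\Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
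\numberwithin{equation}{section}

\title[Line bundles and projective reduction]{On line bundles over rigid varieties with projective reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of S.~Li: on a smooth proper rigid variety
with projective reduction, over any non-archimedean field, the line bundles with
a given Hilbert polynomial form a proper functor. The proof does not use
semistable sheaves. A suitable formal model of a line bundle is found by
minimizing an explicit function of its multidegree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Picard variety of a smooth proper rigid space need not be proper: for a Hopf
surface it is $\mathbb{G}_m$. Li discovered in~\cite{Li} that this cannot happen
when some formal model has a projective special fiber. The purpose of this paper
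is to prove his result by more elementary means.

Fix a non-archimedean field $K$ and a smooth, proper, connected rigid space $X$
over $K$ with a point $x\in X(K)$. We say that $X$ has \emph{projective
reduction} if it has a formal model $\cX$ with projective special fiber $\cX_0$.

\begin{thm}[{\cite[Theorem 1.1]{Li}}]\label{pic0}
If $X$ has projective reduction and its Picard functor is represented by a
quasi-separated rigid space, then $\Pic^0_X$ is proper.
\end{thm}

Over a $p$-adic field, Hansen and Li deduced that $h^{1,0}(X)=h^{0,1}(X)$
(see~\cite[Theorem 1.2]{HansenLi}). Representability is known on smooth test
spaces when $K$ is discretely valued and $X$ has a strictly semistable
model~\cite{HartlL}, and in general when $K$ has characteristic
zero~\cite{Warner}. The main theorem does not assume it. An ample line bundle on
$\cX_0$ assigns a Hilbert polynomial to each line bundle on $X$, and each
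polynomial $P$ cuts out a subfunctor $\uPic^P_{X/K}$ of the Picard functor
(Definition~\ref{picP}).

\begin{thm}[Main Theorem]\label{main}
If $X$ has projective reduction, then the functor $\uPic^P_{X/K}$ is proper for
every $P$.
\end{thm}

Taking for $P$ the Hilbert polynomial of $\cO_X$ gives~\cite[Theorem 1.3]{Li}.
The difficulty is to choose formal models of the line bundles whose reductions
form a bounded family. Li, whose proof is the only one we know in this
generality, extends Langton's semistable reduction theorem~\cite{Langton} to
formal schemes over non-discrete valuation rings. He then applies Langer's
boundedness theorem~\cite{Langer}.

We use neither theorem. By the reduced fiber theorem we may take $\cX_0$ to be
geometrically reduced. A model $\cF$ of a line bundle then has an integer degree
$\delta_i(\cF)$ on each component, and we take a model minimizing
\[
  \sum_i 2^{-\delta_i(\cF)}.
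\]
Comparing it with its twists by finitely many fixed fractional ideals bounds all
of its degrees at once. These ideals come from solving $mN$ linear equations in
$mN+1$ unknowns. What remains is a boundedness statement in rank one, which is
classical. The argument is specific to line bundles, and does not recover Li's
semistable reduction theorem for general coherent sheaves.

\begin{remark}
Here are the sources of the ideas we borrow.
\begin{enumerate}
\item From~\cite{Li} we take the proof of partial properness, the use of
  flattening in Lemma~\ref{hilbert}, and the passage from bounded reductions to
  a rigid family in Section~\ref{proof}. We give these arguments in full, and no
  result of~\cite{Li} is assumed.
\item Twisting by components to balance a multidegree is standard for
  degenerating curves; see for instance Esteves~\cite{Esteves}. Its
  combinatorial form is the chip-firing game of~\cite{BN}.
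\item The count of equations in Lemma~\ref{pole} is the usual construction of
  Hermite--Pad\'e approximants. The proof of Proposition~\ref{bounded} is in the
  manner of Altman and Kleiman~\cite{AK}, who treat integral varieties.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section~\ref{prelim} recalls what it means for
a functor to be proper. In Section~\ref{special} a single flattening argument
shows that Hilbert polynomials are well defined and locally constant.
Section~\ref{balanced} constructs the models and bounds their reductions, and
Section~\ref{proof} assembles them into one family over an affinoid.

\section{Notations}

The field $K$ is complete for a nontrivial valuation of rank one. We write
$\cO$, $\fm$, $k$ for its valuation ring, maximal ideal and residue field, and
we fix $0\ne\pi\in\fm$. We also fix an algebraic closure $\bar K$, with residue
field $\bar k$. An extension $K'$ has valuation ring $\cO'$ and residue field
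$k'$. A subscript $0$ denotes reduction modulo the maximal ideal. Throughout,
$d=\dim X$, and $H$ is an ample line bundle on $\cX_0$. Twists by $H^{\otimes n}$
are written $E(n)$.

Formal models of rigid spaces are admissible formal schemes. A \emph{model} of a
coherent sheaf $L$ is a coherent sheaf $\cF$ without $\pi$-torsion whose generic
fiber is $L$. We regard all models of $L$ as subsheaves of the same sheaf
$\cF[1/\pi]$. We use freely the following facts from~\cite{BL1}: the structure
sheaf of an admissible formal scheme is coherent, finite modules without
$\pi$-torsion are coherent, models exist, and flatness of a coherent module can
be tested modulo the powers of $\pi$.

Residue norms on affinoid algebras are attained~\cite[5.2.7/8]{BGR}. Hence, for
an admissible $\cO$-algebra $\cB$,
\begin{equation}\label{scale}
  \text{every nonzero element of $\cB[1/\pi]$ is $cu$, with $c\in K^\times$ and
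  $u\in\cB\setminus\fm\cB$.}
\end{equation}

\section{Preliminaries on the Picard functor}\label{prelim}

Our definitions are those of~\cite{Li}. The test objects are the adic spaces $V$
locally of finite type over some $\Spa(K',R')\to\Spa(K,\cO)$, where $K'$ is a
non-archimedean extension of $K$ and $R'$ is a valuation ring of any rank. The
set $\uPic_{X/K}(V)$ consists of the isomorphism classes of line bundles on
$X\times V$ rigidified along $x\times V$.

\begin{defi}
Let $F$ be a contravariant functor on these test objects.
\begin{enumerate}
\item $F$ is \emph{partially proper} if
  $F(\Spa(K',R'))\to F(\Spa(K',\cO'))$ is bijective for all $(K',R')$.
\item $F$ is \emph{bounded} if there are a quasi-compact rigid space $W$ over
  $K$ and $\xi\in F(W)$ such that every $\bar K$-point of $F$ is the pullback of
  $\xi$ along a $\bar K$-point of $W$. Here a $\bar K$-point is a point defined
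  over a finite extension $K'\subset\bar K$.
\item $F$ is \emph{proper} if both conditions hold.
\end{enumerate}
\end{defi}

\begin{prop}\label{partial}
The functor $\uPic_{X/K}$ is partially proper.
\end{prop}

\begin{proof}
Take a finite affinoid covering of $X$. Its intersections are affinoid, as $X$
is separated. The base changes of any of these affinoids to $\Spa(K',R')$ and to
$\Spa(K',\cO')$ have the form $\Spa(A,A^+)$ with the same ring $A$. Vector
bundles on a sheafy $\Spa(A,A^+)$ are equivalent to finite projective
$A$-modules~\cite[Theorem 8.2.22]{KL}, whatever $A^+$ is. So rigidified line
bundles on the two base changes of $X$ are described by the same gluing data.
\end{proof}

\section{Specialization and Hilbert polynomials}\label{special}

For a model $\cF$ of a line bundle on $X$, put $P_{\cF}(n)=\chi(\cF_0(n))$. We
use the same notation after extending $K$.

\begin{lemm}\label{hilbert}
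\leavevmode
\begin{enumerate}
\item All models $\cF$ of a line bundle $L$ on $X$ have the same $P_{\cF}$. We
  call it the \emph{Hilbert polynomial} of $L$.
\item If $S$ is a connected affinoid and $L$ is a line bundle on $X\times S$,
  then the fibers $L_s$, for $s\in S(K')$ and $K'$ any non-archimedean extension
  of $K$, all have the same Hilbert polynomial.
\end{enumerate}
\end{lemm}

\begin{proof}
In the situation of (2), choose a formal model $\cS$ of $S$ and a model $\cG$ of
$L$ on $\cX\times\cS$. A point $s$ extends to $\Spf\cO'\to\cS$, and $s^*\cG$
modulo $\pi$-torsion is a model $\cG_s$ of $L_s$. We claim that $P_{\cG_s}$ does
not depend on $s$.

Since $L$ is flat over $S$, the flattening theorem~\cite[Theorem 4.1]{BL2} gives
an admissible blowing-up $\cS'\to\cS$ such that $\cG'$, the pullback of $\cG$
modulo $\pi$-torsion, is flat over $\cS'$. The point $s$ extends to $\cS'$. Then
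$s^*\cG'$ is an $\cO'$-flat quotient of $s^*\cG$ with the same generic fiber, so
it equals $\cG_s$. Thus the $(\cG_s)_0$ are fibers of the flat family $\cG'_0$
over $\cS'_0$. This base is connected because $S$ is, and the claim follows.

Now let $\cF$ and $\cF'$ be two models of a line bundle on $X$. Apply the claim
to the constant family over $\cS=\Spf\cO\langle t\rangle$, with the model
$\cG=t\cF+(1-t)\cF'$. The models $\cG_s$ at $t=1$ and $t=0$ are $\cF$ and
$\cF'$. This proves (1), and the claim then gives (2).
\end{proof}

\begin{defi}\label{picP}
Let $\uPic^P_{X/K}(V)\subset\uPic_{X/K}(V)$ consist of the line bundles whose
fiber at every rank one point of $V$ has Hilbert polynomial $P$.
\end{defi}

This subfunctor is partially proper by Proposition~\ref{partial}, since its
defining condition involves only rank one points. We have to prove that it is
bounded.

\section{Balanced Reduction of Line Bundles}\label{balanced}

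We begin by improving $\cX$. The following is the reduced fiber theorem over a
field, which goes back to the finiteness theorem of Grauert and Remmert.

\begin{thm}[{\cite[Theorems 1.3 and 2.1]{BLR4}}]
Let $\cX$ be a quasi-compact admissible formal $\cO$-scheme with geometrically
reduced generic fiber. There are a finite extension $K'/K$ and a finite morphism
$\rho\colon\cX'\to\cX_{\cO'}$ of admissible formal $\cO'$-schemes such that
$\rho$ is an isomorphism on generic fibers and $\cX'_0$ is geometrically
reduced.
\end{thm}

Boundedness may be proved after a finite extension of $K$, because an affinoid
over the extension is also an affinoid over $K$. The space $X$ stays connected,
since it has a rational point. Replacing $(\cX,H)$ by $(\cX',\rho_0^*H)$ does
not change Hilbert polynomials: if $\cF$ is a model on $\cX'$, then $\rho_*\cF$
is a model with reduction $\rho_{0*}\cF_0$. We may also replace $H$ by a power,
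rescaling the variable of $P$. The case $d=0$ is trivial. So from now on we
assume:
\begin{quote}
$d\ge1$, the bundle $H$ is very ample, and $\cX_0$ is geometrically reduced with
geometrically irreducible components.
\end{quote}
The scheme $Y=\cX_0\otimes_k\bar k$ is connected and of pure dimension $d$. Let
$Y_1,\dots,Y_r$ be its components and let $\nu_i\colon Z_i\to Y_i$ be their
normalizations. Let $\eta_i$ be the corresponding generic points of $\cX$, or of
any $\cX_{\cO'}$. Below, $K'\subset\bar K$ is a varying finite extension of $K$.
A \emph{constant} may depend on $\cX$, $H$ and $P$, but not on $K'$ or on the
line bundle.

By~\eqref{scale}, every nonzero element of the local ring of $\cX_{\cO'}$ at
$\eta_i$ is a unit times an element of $\cO'$. This local ring is therefore a
valuation ring, and every model $\cF$ of a line bundle on $X_{K'}$ is free of
rank one at $\eta_i$. Write $\bar\cF=\cF_0\otimes_{k'}\bar k$, and put
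\[
  G_i(\cF)=\nu_i^*\bar\cF/\text{torsion},\qquad
  \delta_i(\cF)=\deg G_i(\cF)\in\mathbb{Z}.
\]
Here the degree of a torsion-free sheaf $G$ of rank one on the normal variety
$Z_i$ is the $H$-degree of its Weil divisor class. It satisfies
\begin{equation}\label{RR}
  \chi(G(n))=\chi(\cO_{Z_i}(n))+\deg G\cdot\frac{n^{d-1}}{(d-1)!}+O(n^{d-2}).
\end{equation}

\begin{lemm}\label{degrees}
Let $\cF$ be a model of a line bundle $L$ on $X_{K'}$ with Hilbert polynomial
$P$.
\begin{enumerate}
\item If $\cJ$ is a model of $\cO_X$, then the model $\cJ\cF$ of $L$ satisfies
  $\delta_i(\cJ\cF)=\delta_i(\cJ)+\delta_i(\cF)$.
\item The double dual $\cF^{\vee\vee}$ is a model of $L$ with torsion-free
  reduction, and $\delta_i(\cF^{\vee\vee})\ge\delta_i(\cF)$.
\item There is a constant $c_0$ such that $\sum_i\delta_i(\cF)\le c_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The surjection $G_i(\cJ)\otimes G_i(\cF)\to G_i(\cJ\cF)$ is an isomorphism
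in codimension one, where all three sheaves are invertible.

(2) Dualizing a local presentation of $\cF^\vee$ embeds $\cF^{\vee\vee}$ locally
in a finite free module, with $\cO'$-flat quotient. So its geometric reduction
embeds locally in a free $\cO_Y$-module, and is torsion-free. The map
$\cF\to\cF^{\vee\vee}$ is an isomorphism at $\eta_i$, so
$G_i(\cF)\to G_i(\cF^{\vee\vee})$ is injective.

(3) The conductor of the normalization of $Y$ has the form
$\bigoplus\nu_{i*}\fc_i\subset\cO_Y$, with nonzero ideals
$\fc_i\subset\cO_{Z_i}$. The image of $\bar\cF$ in $\bigoplus\nu_{i*}G_i(\cF)$
generates this sheaf over $\bigoplus\nu_{i*}\cO_{Z_i}$, so it contains
$\bigoplus\nu_{i*}(\fc_iG_i(\cF))$. Hence
\[
  \sum_i\chi\bigl((\fc_iG_i(\cF))(n)\bigr)\le P(n)\qquad(n\gg0).
\]
Both sides have leading term $\deg Y\cdot n^d/d!$. By~\eqref{RR}, comparing the
coefficients of $n^{d-1}$ bounds $\sum_i(\deg\fc_i+\delta_i(\cF))$ from above.
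\end{proof}

We next want to move degree onto a given set $T$ of components. On a regular
model over a discrete valuation ring, one would twist by the sum of the
components outside $T$. In our setting these need not be Cartier divisors, and
the following lemma provides a substitute.

Choose an affine open $\cU=\Spf\cA\subset\cX$ that contains every $\eta_i$ and
meets every nonempty intersection of two components. This is possible because
$\cX_0$ is projective. Then $\cU_0$ is connected, and we claim that
$A=\cA[1/\pi]$ is a domain. Indeed, write a nonzero idempotent of $A$ as $cu$
by~\eqref{scale}. Then $cu^2=u$, which forces $|c|=1$ because $\cA_0$ is
reduced. So nonzero idempotents of $A$ lie in $\cA$ and have nonzero reduction.
Hence $A$ has no idempotents other than $0$ and $1$, and being regular it is a
domain.

\begin{lemm}\label{pole}
Let $\emptyset\ne T\subsetneq\{1,\dots,r\}$. There is an $f\in A$ that lies in
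$\cO_{\cX,\eta_i}$ for all $i\in T$, and whose reduction has a pole on
$\nu_i^{-1}(\cU)$ for some $i\in T$.
\end{lemm}

\begin{proof}
\emph{Step 1: Laurent expansions.} Take a Noether normalization
$k[y_1,\dots,y_d]\subset\cA_0$. Choose a nonconstant polynomial $t$ such that,
once $t$ is inverted, the components of $\Spec\cA_0$ are disjoint and have free
coordinate rings over $k[y_1,\dots,y_d,t^{-1}]$. After a change of variables and
a rescaling, $t$ is monic in $y_d$. Then $k[y_1,\dots,y_d]$ is finite free over
$k[y,t]$, where $y=(y_1,\dots,y_{d-1})$. Lift $y$ and $t$ to $\cA$.

Let $\Spf\cB$ be the union of the components indexed by $T$ in the open subset
$\{t\ne0\}$ of $\cU$. Then $\cB_0$ is finite free over $k[y,t^{\pm1}]$, say of
rank $m$. Choose $b_1,\dots,b_m\in\cA$ whose reductions $\bar b_l$ form a basis.
As $T$ omits a component, $\cA_0$ has rank greater than $m$ over $k[y,t]$. So we
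can choose $a\in\cA$ such that $\bar a,\bar b_1,\dots,\bar b_m$ are linearly
independent in $\cA_0$ over $k[y,t]$.

Linear independence lifts from the reduction, since a nontrivial relation can be
rescaled to have nontrivial reduction. Thus $a,b_1,\dots,b_m$ are independent in
$A$ over $K\langle y,t\rangle$, and the $b_l$ are independent in $\cB$ over
$\cO\langle y,t^{\pm1}\rangle$. The ring $\cB$ is finite over
$\cO\langle y,t^{\pm1}\rangle$, because this holds on special fibers, so the
$b_l$ also generate it by Nakayama's lemma. Every $h\in B=\cB[1/\pi]$ therefore
has a unique convergent expansion
\[
  h=\sum_{l=1}^m\sum_{n\in\mathbb{Z}}h_{l,n}\,t^nb_l,
  \qquad h_{l,n}\in K\langle y\rangle .
\]
Finally, the integral closure of $k[y,t]$ in the reduced ring $\cB_0$ is a
finite module. So it lies in $\bigoplus_l t^{-N}k[y,t]\,\bar b_l$ for some
$N\ge1$.

\emph{Step 2: counting equations.} Let $p=p_0+p_1t+\dots+p_{mN}t^{mN}$, with
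unknowns $p_j\in K\langle y\rangle$. The conditions
\[
  (pa)_{l,n}=0\qquad(1\le l\le m,\ -N\le n\le-1)
\]
are $mN$ homogeneous linear equations in $mN+1$ unknowns over a domain. Take a
solution $p\ne0$, and set
\[
  f=pa-\sum_{l=1}^m\Bigl(\sum_{n\ge0}(pa)_{l,n}\,t^n\Bigr)b_l\in A .
\]
By linear independence $f\ne0$. Its image in $B$ is nonzero too, since $A$ is a
domain and $B$ is a nonzero flat $A$-algebra. Rescale $f$ so that this image
lies in $\cB\setminus\fm\cB$. The reduction $\bar f\in\cB_0$ is then nonzero,
and its expansion involves only powers $t^n$ with $n<-N$. So $\bar f$ is not
integral over $k[y,t]$, nor over $\bar k[y,t]$. Hence it fails to be regular on
one of the normal affine varieties $\nu_i^{-1}(\cU)$ with $i\in T$, and it has a
pole there.
\end{proof}

\begin{prop}\label{twist}
For $\emptyset\ne T\subsetneq\{1,\dots,r\}$ there is a model $\cJ_T$ of $\cO_X$
such that $\delta_i(\cJ_T)\ge0$ for all $i\in T$, with strict inequality for
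some $i\in T$.
\end{prop}

\begin{proof}
Take $f$ from Lemma~\ref{pole}, and $e\ge1$ with $\pi^ef\in\cA$. The ideal
generated by $\pi^ef$ on $\cU/\pi^e$ extends to a quasi-coherent ideal of finite
type on the scheme $\cX/\pi^e$ (see~\cite[Tag 01PF]{Stacks}). Let $\mathcal{I}$
be its preimage in $\cO_\cX$, and put $\cJ_T=\pi^{-e}\mathcal{I}$. This model
contains $\cO_\cX$ and restricts to $\cA+\cA f$ on $\cU$.

For $i\in T$ it agrees with $\cO_\cX$ at $\eta_i$. So $G_i(\cJ_T)$ is a
fractional ideal that contains $\cO_{Z_i}$, and contains $\bar f$ over $\cU$.
Its Weil divisor is effective, and is nonzero if $\bar f$ has a pole on
$\nu_i^{-1}(\cU)$.
\end{proof}

We can now choose our models.

\begin{thm}\label{balance}
There is a constant $C$ such that every line bundle $L$ on $X_{K'}$ with Hilbert
polynomial $P$ has a model $\cF$ with $\bar\cF$ torsion-free and
$\delta_i(\cF)\le C$ for all $i$.
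\end{thm}

\begin{proof}
Consider $\Phi(\cF)=\sum_i2^{-\delta_i(\cF)}$ on the set of models of $L$. An
upper bound on $\Phi$ bounds every $\delta_i$ from below, and hence also from
above by Lemma~\ref{degrees}(3). So $\Phi$ takes finitely many values below any
given number, and it attains its minimum. By Lemma~\ref{degrees}(2) it does so
at a model $\cF$ with torsion-free reduction.

Fix a constant $c\ge0$ such that $\delta_i(\cJ_T)\ge-c$ for all $i$ and $T$.
Number the components so that the integers $\delta_i=\delta_i(\cF)$ are
nondecreasing. For $1\le l<r$, twist by $\cJ_T$ with $T=\{1,\dots,l\}$. By
Lemma~\ref{degrees}(1) and Proposition~\ref{twist}, none of the first $l$ terms
of $\Phi$ increases, and one of them drops by at least $2^{-\delta_l-1}$. Each
remaining term grows by at most $2^{c-\delta_{l+1}}$. Minimality gives
\[
  2^{-\delta_l-1}\le r\,2^{c-\delta_{l+1}},\qquad\text{that is,}\qquad
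  \delta_{l+1}-\delta_l\le c+1+\log_2r .
\]
Since $\delta_1\le c_0/r$, we may take $C=c_0/r+(r-1)(c+1+\log_2r)$.
\end{proof}

Call a model as in Theorem~\ref{balance} \emph{balanced}. A set of coherent
sheaves on $Y$ is \emph{bounded} if its members occur among the fibers of one
flat family over a $\bar k$-scheme of finite type. We use Kleiman's
criterion~\cite[Theorem 1.7.8]{HuyL}. It says that a set of $d$-dimensional
sheaves with the same Hilbert polynomial is bounded if each member $E$ admits an
$E$-regular sequence of hyperplanes $H_1,\dots,H_d$ for which the numbers
$h^0(E|_{H_1\cap\dots\cap H_j})$, $0\le j\le d$, are bounded independently of
$E$.

\begin{prop}\label{bounded}
The sheaves $\bar\cF$, for $\cF$ a balanced model of a line bundle with Hilbert
polynomial $P$, form a bounded set.
\end{prop}

\begin{proof}
Put $E=\bar\cF$ and $E_i=\nu_{i*}G_i(\cF)$. Then $E_i$ is torsion-free on $Y_i$,
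and $E\subset\bigoplus E_i$. By~\eqref{RR} and the bound $\delta_i(\cF)\le C$,
there is a constant integer $e\ge1$ such that each polynomial
\begin{equation}\label{difference}
  \chi(\cO_{Y_i}(n))-\chi(E_i(n-e))
\end{equation}
has degree $d-1$ and positive leading coefficient.

Choose general hyperplanes $H_1,\dots,H_d$, and let
$\Lambda_j=H_1\cap\dots\cap H_j$. They form a regular sequence for $E$, for
$(\bigoplus E_i)/E$, and for all $E_i$ and $\cO_{Y_i}$. In particular
$E|_{\Lambda_j}\subset\bigoplus E_i|_{\Lambda_j}$. For $j<d$, the scheme
$Y_i\cap\Lambda_j$ is integral by Bertini's theorem. The sheaf
$E_i|_{\Lambda_j}$ is torsion-free on it, since general hyperplane sections
preserve purity~\cite[Corollary 1.1.14]{HuyL}.

A nonzero section of $E_i(-e)|_{\Lambda_j}$ would thus embed
$\cO_{Y_i\cap\Lambda_j}$ into this sheaf. That is impossible: the difference of
their Hilbert polynomials is the $j$-th finite difference of~\eqref{difference},
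which is positive for $n\gg0$. Hence $H^0(E(-e)|_{\Lambda_j})=0$ for $j<d$, and
the restriction sequences give
\[
  h^0(E|_{\Lambda_j})\le\sum_{l=0}^{e-1}h^0(E(-l)|_{\Lambda_{j+1}})
  \le e\,h^0(E|_{\Lambda_{j+1}}).
\]
As $h^0(E|_{\Lambda_d})=\deg Y$, we get $h^0(E|_{\Lambda_j})\le e^{d-j}\deg Y$
for all $j$. Kleiman's criterion applies.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

The construction in this section is Li's~\cite[Section 6]{Li}, applied to the
sheaves of Proposition~\ref{bounded} in place of the semistable ones.

\subsection{The Parameter Space}

For $n\ge1$, let $\cM_n$ be the stack of flat families of finitely presented
sheaves on the proper scheme $\cX/\pi^n$ over $\cO/\pi^n$. It is algebraic and
locally of finite presentation, with affine
diagonal~\cite[Tags 09DS, 0DLY, 0DLZ]{Stacks}. Moreover
$\cM_n=\cM_{n+1}\otimes\cO/\pi^n$. We need the following general fact.

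\begin{prop}[Emerton, {\cite[Tag 0CKI]{Stacks}}]\label{lift}
Let $\cM\subset\cM'$ be a first order thickening of algebraic stacks. Every
smooth morphism from an affine scheme to $\cM$ is the base change of a smooth
morphism from an affine scheme to $\cM'$.
\end{prop}

By Proposition~\ref{bounded}, the reductions of the balanced models lie in a
quasi-compact subset of $|\cM_1|$. Choose a smooth morphism $\Spec R_1\to\cM_1$
whose image contains this subset. Lift it successively to smooth morphisms
$\Spec R_n\to\cM_n$ with $R_{n+1}/\pi^n=R_n$. The ring $\varprojlim R_n$ is
topologically of finite type over $\cO$, so its quotient by the $\pi$-power
torsion is admissible. Let $\cW$ be the formal spectrum of this quotient, and
let $W$ be its generic fiber, an affinoid. The universal sheaves pull back to a
$\cW$-flat coherent sheaf $\cG$ on $\cX\times\cW$. Its generic fiber $G$ is flat
over $W$.

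\begin{lemm}\label{fiber}
Every line bundle $L$ on $X_{K'}$ with Hilbert polynomial $P$ is isomorphic,
after a finite extension of $K'$, to $G_w$ for some $w\in W(K')$.
\end{lemm}

\begin{proof}
A balanced model $\cF$ of $L$ defines compatible maps
$\Spec\cO'/\pi^n\to\cM_n$. The affine schemes
\[
  V_n=\Spec R_n\times_{\cM_n}\Spec\cO'/\pi^n
\]
are smooth over $\cO'/\pi^n$, and they are nonempty by the choice of $R_1$.
After enlarging $K'$, we may assume that $V_1$ has a $k'$-point. By smoothness
it lifts to a section over the henselian local ring $\cO'/\pi$, and then to
compatible sections of all the $V_n$. These give a homomorphism
$\varprojlim R_n\to\cO'$, which kills the torsion. We obtain a point
$w\colon\Spf\cO'\to\cW$ and compatible isomorphisms
$w^*\cG/\pi^n\cong\cF/\pi^n$. So $w^*\cG\cong\cF$, and $G_w\cong L$.
\end{proof}

\subsection{Taking Determinants}

Locally on $X\times W$, resolve $G$ by finite free modules and consider the
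$d$-th syzygy. It is flat over $W$. Its fibers over the classical points of $W$
are locally free, because $X$ is smooth of dimension $d$. By the local criterion
for flatness it is locally free. So $G$ locally has a finite resolution by
vector bundles, which stays exact on each fiber over $W$.

The alternating tensor product of the top exterior powers in such a resolution
is canonically independent of the resolution and commutes with
pullback~\cite{KM}. We obtain a line bundle $D=\det G$ on $X\times W$ such that
$D_w\cong G_w$ whenever $G_w$ is a line bundle.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Partial properness was noted after Definition~\ref{picP}. The line bundle
$\xi=D\otimes\mathrm{pr}_W^*(D|_{x\times W})^{-1}$ is rigidified along
$x\times W$. By Lemma~\ref{hilbert}(2), its Hilbert polynomial is constant on
each connected component of $W$. Discard the components on which it is not $P$,
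so that $\xi\in\uPic^P_{X/K}(W)$.

Let $L$ be a $\bar K$-point of $\uPic^P_{X/K}$. Lemma~\ref{fiber} gives a point
$w$ with $L\cong G_w\cong\xi_w$, and $w$ lies on a component that we kept.
Multiplying the isomorphism by a scalar makes it respect the rigidifications.
Hence $\uPic^P_{X/K}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pic0}]
Let $P$ be the Hilbert polynomial of $\cO_X$. By Lemma~\ref{hilbert}(2), the
functor $\uPic^P_{X/K}$ is represented by a union $Q$ of connected components of
$\Pic_X$, one of which is $\Pic^0_X$. By Theorem~\ref{main}, a quasi-compact
rigid space maps onto the classical points of $Q$. So they all lie in one
quasi-compact open $Q'\subset Q$. For an affinoid open $V\subset Q$, the
intersection $V\cap Q'$ is quasi-compact by quasi-separatedness. It contains
every classical point of $V$, so it equals $V$. Thus $Q=Q'$ is quasi-compact.

A quasi-compact and quasi-separated rigid space that satisfies the valuative
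criterion for partial properness is proper (see~\cite[Corollary 1.3.9]{Huber},
and~\cite{Temkin} for the comparison with Kiehl's definition). Hence $Q$ is
proper, and so is $\Pic^0_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.~B. Altman and S.~L. Kleiman, \emph{Compactifying the Picard
scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem{BN} M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory
on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean
analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{BL1} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry.
I. Rigid spaces}, Math. Ann. \textbf{295} (1993), 291--317.

\bibitem{BL2} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry.
II. Flattening techniques}, Math. Ann. \textbf{296} (1993), 403--429.

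\bibitem{BLR4} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and
rigid geometry. IV. The reduced fibre theorem}, Invent. Math. \textbf{119}
(1995), 361--398.

\bibitem{Esteves} E.~Esteves, \emph{Compactifying the relative Jacobian over
families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001),
3045--3095.

\bibitem{HansenLi} D.~Hansen and S.~Li, \emph{Line bundles on rigid varieties
and Hodge symmetry}, arXiv:1708.08506.

\bibitem{HartlL} U.~Hartl and W.~L\"utkebohmert, \emph{On rigid-analytic Picard
varieties}, J. Reine Angew. Math. \textbf{528} (2000), 101--148.

\bibitem{Huber} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties
and adic spaces}, Aspects Math. E30, Vieweg, 1996.

\bibitem{HuyL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{KL} K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory:
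foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli
space of stable curves. I. Preliminaries on ``det'' and ``Div''}, Math. Scand.
\textbf{39} (1976), 19--55.

\bibitem{Langer} A.~Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem{Langton} S.~G. Langton, \emph{Valuative criteria for families of vector
bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem{Li} S.~Li, \emph{On rigid varieties with projective reduction},
arXiv:1704.03109.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{Temkin} M.~Temkin, \emph{On local properties of non-Archimedean
analytic spaces}, Math. Ann. \textbf{318} (2000), 585--607.

\bibitem{Warner} E.~Warner, \emph{Adic moduli spaces}, Ph.D. thesis, Stanford
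University, 2017.

\end{thebibliography}

\end{document}
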